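# Irreducibly represented groups up to the continuum, and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekka and de la Harpe extended to countable groups Gaschütz' criterion for the existence of a faithful irreducible unitary representation. We prove that the criterion holds for all groups of cardinality at most the continuum $\mathfrak c$. This bound is optimal, and the result answers a question of Caprace and de la Harpe.

For groups $\Gamma$ of arbitrary cardinality, we characterise those in which every normal subgroup has a $\Gamma$-faithful irreducible representation, and those which have a faithful factor representation. We also show that, from cardinality $\mathfrak c^+$ on, the abelian normal subgroups no longer decide whether a faithful irreducible representation exists.

## 1. Gaschütz' criterion for uncountable groups, and consequences

Following [BeHa–08], call a group *irreducibly represented* when one of its irreducible unitary representations is injective. The finite groups with this property were described by Akizuki, Weisner and Gaschütz (see [Gasch–54], and [Szech–16] for the history). The countable ones were described by Bekka and de la Harpe [BeHa–08, Theorem 2]. Their proof uses direct integrals, and their criterion fails for torsion-free abelian groups of cardinality larger than $\mathfrak c=2^{\aleph_0}$.

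Caprace and de la Harpe showed that a countable group is irreducibly represented if and only if each of its finite subsets not containing $e$ avoids the kernel of some irreducible representation. They checked the same equivalence for abelian groups of cardinality at most $\mathfrak c$, and left it open for general groups of cardinality at most $\mathfrak c$ [CaHa–20, Corollary 1.9 and Remark 1.13]. Our purpose is to settle this question and to examine what happens for larger groups.

Groups are discrete, representations are unitary, and Hilbert spaces need not be separable. A *character* is a homomorphism to the circle group $\mathbf T$. We work in ZFC.

Let $\Gamma$ be a group. A representation of a normal subgroup is *$\Gamma$-faithful* if its kernel contains no non-trivial normal subgroup of $\Gamma$. The *minisocle* $MS(\Gamma)$ is generated by the finite minimal normal subgroups of $\Gamma$, and $MA(\Gamma)$ by those which are abelian. For any $\Gamma$, the group $MA(\Gamma)$ is a direct sum of some of the latter, and it is central in $MS(\Gamma)$ [BeHa–08, Proposition 1]. The *Gaschütz condition* is:

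> **(G)** every finite normal subgroup of $\Gamma$ contained in $MA(\Gamma)$ is generated by one conjugacy class of $\Gamma$.

A *module* is an abelian group on which $\Gamma$ acts by automorphisms, for example an abelian normal subgroup. We write $\widehat M$ for the dual group of a module $M$. A character of $M$ is *$\Gamma$-faithful* if its kernel contains no non-zero submodule. For a finite simple module $W$, let $m(W)$ be its dimension over the finite field $\operatorname{End}_\Gamma(W)$.

**1. Proposition.** *For a module $A$ over any group $\Gamma$, the following properties are equivalent:*

*(i) $A$ has a $\Gamma$-faithful character;*

*(ii) $|\operatorname{Hom}_\Gamma(M,A)|\le|\widehat M|$ for every module $M$;*

*(iii) $A$ satisfies the two conditions below:*

- *(a) it contains no copy of $W^{m(W)+1}$ with $W$ finite and simple;*
- *(b) it contains no direct sum of more than $2^{|M|}$ copies of an infinite module $M$.*

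Condition (b) is automatic when $|A|\le\mathfrak c$. Our main result follows.

**2. Theorem.** *Let $\Gamma$ be a group of cardinality at most $\mathfrak c$, or more generally a group having a maximal abelian normal subgroup of cardinality at most $\mathfrak c$. The following properties are equivalent:*

*(i) $\Gamma$ is irreducibly represented;*

*(ii) $MA(\Gamma)$ has a $\Gamma$-faithful character;*

*(iii) $MS(\Gamma)$ has a $\Gamma$-faithful irreducible representation;*

*(iv) $\Gamma$ satisfies* (G)*;*

*(v) every finite subset of $\Gamma\smallsetminus\{e\}$ is disjoint from the kernel of some irreducible representation;*

*(vi) every normal subgroup of $\Gamma$ has a $\Gamma$-faithful irreducible representation.*

The equivalence of (i) to (iv) is the criterion of [BeHa–08]. That of (i) and (v) answers the question of [CaHa–20]. The free abelian group of rank $\mathfrak c^+$ shows that the bound cannot be raised. For Property (vi), however, there is a criterion in every cardinality.

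**3. Theorem.** *For any group $\Gamma$, the following properties are equivalent:*

*(i) every normal subgroup of $\Gamma$ has a $\Gamma$-faithful irreducible representation;*

*(ii) some maximal abelian normal subgroup has a $\Gamma$-faithful character;*

*(iii) every abelian normal subgroup has a $\Gamma$-faithful character;*

*(iv) $\Gamma$ satisfies* (G)*, and no abelian normal subgroup is a direct sum of more than $2^{|M|}$ copies of an infinite module $M$.*

**4. Corollary.** *The following groups are irreducibly represented:*

*(i) torsion-free groups and infinite conjugacy class groups of cardinality at most $\mathfrak c$;*

*(ii) groups of any cardinality without non-trivial abelian normal subgroups;*

*(iii) primitive permutation groups of any cardinality.*

Indeed, $MA(\Gamma)=\{e\}$ in case (i), and (ii) is immediate from Theorem 3. In case (iii), a non-trivial abelian normal subgroup acts regularly and is therefore minimal normal. Each of its non-trivial characters is then $\Gamma$-faithful.

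A representation $\pi$ is a *factor representation* if $\pi(\Gamma)''$ has centre $\mathbf C$. A countable group with a faithful factor representation is irreducibly represented [BeHa–08, Proposition 16]. Thus the next statement also extends the criterion of [BeHa–08], this time to all groups. We denote by $FC(\Gamma)$ the union of the finite conjugacy classes of $\Gamma$.

**5. Theorem.** *For any group $\Gamma$, the following properties are equivalent:*

*(i) $\Gamma$ has a faithful factor representation;*

*(ii) $\Gamma$ has a faithful representation which generates a finite factor;*

*(iii) every abelian normal subgroup of $\Gamma$ contained in $FC(\Gamma)$ has a $\Gamma$-faithful character;*

*(iv) $\Gamma$ satisfies* (G)*, and the centre of every normal subgroup of finite index has cardinality at most $\mathfrak c$.*

**6. Corollary.** *Let $\Gamma$ be a group of any cardinality, of one of the following two kinds:*

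*(a) every non-trivial abelian normal subgroup meets $FC(\Gamma)$ non-trivially, as in virtually nilpotent groups and FC-groups;*

*(b) $\Gamma=A\rtimes Q$, where $A$ is abelian and $Q$ acts faithfully on $A$.*

*Then $\Gamma$ is irreducibly represented if and only if it has Property (iv) of Theorem 5.*

For an arbitrary group, the conditions of Theorem 3 are sufficient for irreducible representability, and those of Theorem 5 are necessary. One would like a single condition on the abelian normal subgroups, viewed as modules, which is both. There is none.

**7. Theorem.** *There exist two metabelian groups $\Gamma_0,\Gamma_1$ of cardinality $\mathfrak c^+$ with the following properties.*

*(i) They are extensions of the same group $Q$ by the same $Q$-module $A$, and in each of them $A$ contains all the abelian normal subgroups.*

*(ii) $\Gamma_0$ is irreducibly represented and $\Gamma_1$ is not.*

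Section 2 contains the proof of Proposition 1, and Section 3 those of Theorems 2 and 3. Factor representations are treated in Section 4, and the groups of Theorem 7 are constructed in Section 5. Section 6 collects some remarks.

Sections 2 and 3 share one device. Call a non-zero module *balanced* if all its non-zero submodules have the same cardinality. Likewise, call a non-trivial normal subgroup of $\Gamma$ *balanced* if all the non-trivial normal subgroups of $\Gamma$ which it contains have the same cardinality. Minimal submodules and minimal normal subgroups need not exist. Balanced ones always do, inside any given non-trivial one, since it suffices to minimise the cardinality. They take over the role of the socle.

## 2. Proof of Proposition 1

Let $C=\mathbf T^\Gamma$ be the module of all functions from $\Gamma$ to $\mathbf T$, with the action by right translations. A character $\chi$ of a module $M$ defines a module homomorphism
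$$f_\chi:M\longrightarrow C,\qquad f_\chi(x)(\gamma)=\chi(\gamma x).$$
Every module homomorphism $M\to C$ has this form, and $f_\chi$ is injective exactly when $\chi$ is $\Gamma$-faithful.

**8. Lemma.** *Let $M$ be a balanced module of infinite cardinality $\kappa$. Then $C$ contains $2^\kappa$ copies of $M$, any two of which intersect trivially.*

*Proof.* Suppose first that $\kappa=\aleph_0$. For $(x,y)\ne(0,0)$ in $M^2$, set
$$R_{x,y}=\{(\chi,\chi')\in\widehat M\times\widehat M \mid f_\chi(x)=f_{\chi'}(y)\}.$$
This is the annihilator of the submodule generated by $(x,-y)$, and that submodule is infinite. Hence $R_{x,y}$ is a closed subgroup of infinite index in a compact group, and is nowhere dense. The union $R$ of the $R_{x,y}$ is therefore meagre.

The space $\widehat M$ is compact, metrisable and without isolated points. Mycielski's theorem [Kechr–95, Theorem 19.1] provides a Cantor set $S\subset\widehat M$ such that $(\chi,\chi')\notin R$ for all distinct $\chi,\chi'\in S$. The maps $f_\chi$, for $\chi\in S$, are injective (take $y=0$), and their images intersect trivially in pairs.

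Suppose now that $\kappa>\aleph_0$. Set
$$\mathbf T_0=\{e^{i\theta}\mid 0\le\theta<\pi\},\qquad \mathbf T_1=\mathbf T\smallsetminus\mathbf T_0 .$$
Let $D$ be a subgroup of $M$ and let $a\notin D$. The values at $a$ of the extensions of a given character of $D$ form a coset of a non-trivial closed subgroup of $\mathbf T$. Such a coset meets both $\mathbf T_0$ and $\mathbf T_1$.

Let $S$ be the set of non-zero functions $s:\kappa\to\{0,1\}$. List as $(x_\alpha,y_\alpha,\nu_\alpha)_{\alpha<\kappa}$ all triples consisting of two non-zero elements of $M$ and an ordinal less than $\kappa$. We choose recursively elements $r_\alpha\in\mathbf Z[\Gamma]$, and we define characters $\chi_s$, for $s\in S$, on the increasing subgroups
$$D_\alpha=\langle r_\beta x_\beta,\ r_\beta y_\beta\mid\beta<\alpha\rangle .$$
We have $|D_\alpha|\le|\alpha|+\aleph_0<\kappa$. Since $M$ is balanced,
$$\{r\mid rx_\alpha\in D_\alpha\}\quad\text{and}\quad\{r\mid ry_\alpha\in D_\alpha\}$$
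are proper subgroups of $\mathbf Z[\Gamma]$. Choose $r_\alpha$ outside their union. Extend each $\chi_s$ to $D_{\alpha+1}$ so that
$$\chi_s(r_\alpha x_\alpha)\in\mathbf T_0\ \text{ if } s(\nu_\alpha)=0,\qquad \chi_s(r_\alpha y_\alpha)\in\mathbf T_1\ \text{ if } s(\nu_\alpha)=1 .$$
This is possible because only one condition is imposed on each $\chi_s$. Take unions at limit ordinals, and finally extend each $\chi_s$ to $M$.

Let $x,y$ be non-zero. If $t(\nu)=1$, the step attached to $(x,y,\nu)$ gives an $r$ with $\chi_t(ry)\in\mathbf T_1$, so that $\chi_t(ry)\neq1$. Thus each $f_{\chi_t}$ is injective. If moreover $s(\nu)=0$, the same step gives $\chi_s(rx)\ne\chi_t(ry)$, whence $f_{\chi_s}(x)\ne f_{\chi_t}(y)$. Thus the images intersect trivially in pairs. $\square$

### Proof of Proposition 1

(i) $\Rightarrow$ (ii). If $\chi$ is $\Gamma$-faithful, the homomorphism $f\mapsto\chi\circ f$ from $\operatorname{Hom}_\Gamma(M,A)$ to $\widehat M$ is injective, since the image of $f$ is a submodule.

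(ii) $\Rightarrow$ (iii). Let $W$ be finite and simple, and set $k=\operatorname{End}_\Gamma(W)$ and $m=m(W)$. A copy of $W^{m+1}$ in $A$ gives $|k|^{m+1}$ homomorphisms $W\to A$, whereas $|\widehat W|=|k|^m$. This proves (a). For infinite $M$ we have $|\widehat M|\le\mathfrak c^{|M|}=2^{|M|}$, which proves (b).

(iii) $\Rightarrow$ (i). By Zorn's lemma, choose a maximal family $(M_i)_{i\in I}$ of balanced submodules of $A$ whose sum $A'$ is direct. Every non-zero submodule of $A$ meets $A'$ non-trivially. Since characters of $A'$ extend to $A$, it suffices to find a $\Gamma$-faithful character of $A'$.

Join $i$ to $j$ if $M_i$ and $M_j$ have isomorphic non-zero submodules. For each connected component $J$ of this graph, set $A_J=\bigoplus_{j\in J}M_j$.

*Claim: a character $\chi$ of $A'$ is $\Gamma$-faithful as soon as its restriction to each $A_J$ is.*

Suppose that $\ker\chi$ contains a non-zero submodule $K$. Choose a non-zero $a\in K$ whose support $F\subset I$ has the least possible cardinality. By minimality, the submodule generated by $a$ projects injectively into $M_i$ for each $i\in F$. Any two elements of $F$ are therefore joined. Hence this submodule lies in one $A_J$, contrary to the assumption. This proves the claim.

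Fix a component $J$. The modules $M_j$, for $j\in J$, all have the same cardinality $\kappa$.

Suppose that $\kappa$ is finite. The $M_j$ are then copies of one simple module $W$, and $A_J\cong W^n$ with $n\le m(W)$ by (a). The group $\widehat W$ is a vector space of dimension $m(W)$ over $k=\operatorname{End}_\Gamma(W)$. Choose linearly independent $\chi_1,\dots,\chi_n\in\widehat W$, and set $\chi(w_1,\dots,w_n)=\prod_j\chi_j(w_j)$. Every non-zero submodule of $W^n$ contains the image of a map $w\mapsto(c_1w,\dots,c_nw)$, with $c_j\in k$ not all zero. The composition of $\chi$ with this map is $\sum_j c_j\chi_j$, which is non-trivial. So $\chi$ is $\Gamma$-faithful.

Suppose that $\kappa$ is infinite. Each $M_i$, for $i\in J$, has at most $2^\kappa$ non-zero submodules. Each of these has cardinality $\kappa$, and by (b) it embeds in $M_j$ for at most $2^\kappa$ indices $j$. So every vertex of $J$ has at most $2^\kappa$ neighbours, and $|J|\le2^\kappa$.

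Well-order $J$ so that each element has fewer than $2^\kappa$ predecessors. We embed the $M_j$ in $C$ one after the other. At stage $j$, the sum $B$ of the earlier images has cardinality less than $2^\kappa$. Each non-trivial element of $B$ lies in at most one of the copies of $M_j$ given by Lemma 8. Hence one of these copies meets $B$ trivially, and we take it as the image of $M_j$. We obtain an embedding of $A_J$ in $C$, that is, a $\Gamma$-faithful character of $A_J$. $\square$

The following translation of (G) is known [Szech–16, §3]. We recall the argument.

**9. Lemma.** *A group $\Gamma$ satisfies* (G) *if and only if none of its abelian normal subgroups is isomorphic to $W^{m(W)+1}$ with $W$ a finite simple module.*

*Proof.* An abelian normal subgroup isomorphic to $W^{m(W)+1}$ lies in $MA(\Gamma)$. The coordinates of any of its elements satisfy a non-trivial linear relation over $\operatorname{End}_\Gamma(W)$, and this relation defines a proper submodule. So (G) fails.

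Conversely, suppose that there is no such subgroup. A finite submodule $V$ of $MA(\Gamma)$ has the form $\bigoplus_jW_j^{n_j}$, where the $W_j$ are simple and pairwise non-isomorphic, and $n_j\le m(W_j)$. Choose $x\in V$ whose coordinates in $W_j^{n_j}$ are linearly independent over $\operatorname{End}_\Gamma(W_j)$, for each $j$. No non-zero homomorphism from $V$ to a simple module vanishes at $x$. Hence $x$ lies in no maximal submodule, and generates $V$. $\square$

## 3. Proofs of Theorems 2 and 3

A *state* on a group $G$ is a positive definite function $\varphi$ with $\varphi(e)=1$; we extend it linearly to $\mathbf C[G]$. The states form a compact convex set for pointwise convergence. Its extreme points, the *pure* states, are those whose GNS representation $\pi_\varphi$ is irreducible [Dix–69, §§2.5 and 13.6]. The set $\{\varphi=1\}$ is a subgroup which contains $\ker\pi_\varphi$. A state on a subgroup, extended by zero, is a state on the whole group.

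We call a state $\varphi$ on a normal subgroup of $\Gamma$ *$\Gamma$-faithful* if $\{\varphi=1\}$ contains no non-trivial normal subgroup of $\Gamma$. In this case $\pi_\varphi$ is $\Gamma$-faithful.

**10. Lemma.** *Let $G$ be a group.*

*(i) A pure state on a subgroup $H$ extends to a pure state $\varphi$ on $G$. Given $g\in G\smallsetminus H$, one can arrange that $\varphi(g)\ne1$.*

*(ii) If $G$ is a directed union of subgroups on each of which a state $\varphi$ is pure, then $\varphi$ is pure.*

*(iii) If $G=\bigoplus_iG_i$, any family of pure states on the $G_i$ has a common pure extension to $G$.*

*Proof.* (i) The states which extend the given one form a closed face, and this face contains the extension by zero. Those among them which minimise $\operatorname{Re}\varphi(g)$ form a non-empty closed face, on which $\operatorname{Re}\varphi(g)\le0$. By the Krein–Milman theorem, this face contains a pure state.

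(ii) If $\varphi$ is the midpoint of two states, both agree with $\varphi$ on each of the subgroups.

(iii) Take the product of the given states. It is pure on every finite subsum, because an outer tensor product of finitely many irreducible representations is irreducible. Now apply (ii). $\square$

**11. Lemma.** *A balanced normal subgroup $N$ of $\Gamma$ has a $\Gamma$-faithful pure state.*

*Proof.* Set $\kappa=|N|$. For $n\in N\smallsetminus\{e\}$, let $K_n$ be the normal closure of $n$ in $\Gamma$; it has cardinality $\kappa$. We need a pure state which is identically $1$ on no $K_n$.

If $\kappa$ is finite, then $K_n=N$ for all $n$, and any pure state other than the constant one will do.

If $\kappa=\aleph_0$, we decompose the regular representation, as in [BeHa–08, Proposition 11]. The space of states on $N$ is metrisable. By Choquet's theorem, $\delta_e=\int\varphi\,d\mu(\varphi)$ for some probability measure $\mu$ carried by the pure states. For a non-empty finite subset $F$ of $K_n$, the function
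$$\varphi\longmapsto|F|^{-2}\sum_{x,y\in F}\varphi(y^{-1}x)$$
is non-negative and has integral $1/|F|$. It equals $1$ on the closed set of states which are identically $1$ on $K_n$. As $K_n$ is infinite, this set is $\mu$-null. There are countably many $n$, so almost every $\varphi$ is suitable.

If $\kappa>\aleph_0$, list $N\smallsetminus\{e\}$ as $(n_\alpha)_{\alpha<\kappa}$. We choose recursively elements $g_\alpha$, and compatible pure states on the groups $H_\alpha=\langle g_\beta\mid\beta<\alpha\rangle$. Since $|H_\alpha|<\kappa$, we can take $g_\alpha\in K_{n_\alpha}\smallsetminus H_\alpha$. By Lemma 10(i), the state on $H_\alpha$ has a pure extension to $H_{\alpha+1}$ whose value at $g_\alpha$ is not $1$. At limit ordinals, including $\kappa$, use Lemma 10(ii). Finally extend the resulting state to a pure state on $N$. $\square$

The next proposition reduces the problem to abelian normal subgroups. Its outline, namely to treat a direct sum which meets every normal subgroup and then to extend, is the one used by Szechtman for abstract irreducible modules of groups with essential socle [Szech–16, Theorem 1.1]. Here nothing is assumed about the socle.

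**12. Proposition.** *Let $N$ be a normal subgroup of a group $\Gamma$. Let $A$ be maximal among the abelian normal subgroups of $\Gamma$ contained in $N$. If $A$ has a $\Gamma$-faithful character, then $N$ has a $\Gamma$-faithful pure state.*

*Proof.* Choose a maximal family $(N_i)$ of balanced normal subgroups of $\Gamma$, contained in $N$, which generate together with $A$ a direct sum
$$L=A\oplus\bigoplus_iN_i .$$
For each $i$, the subgroup $A\oplus Z(N_i)$ is abelian and normal in $\Gamma$. Hence $Z(N_i)=\{e\}$.

Let $K\subset N$ be a non-trivial normal subgroup of $\Gamma$. We claim that $K$ meets $A$ or some $N_i$ non-trivially. First, $K\cap L\ne\{e\}$, since otherwise a balanced normal subgroup contained in $K$ could be added to the family. If $K\cap N_i=\{e\}$ for all $i$, then $K$ centralises every $N_i$, and so $K\cap L\subset A$. This proves the claim.

Take a $\Gamma$-faithful character on $A$, and by Lemma 11 a $\Gamma$-faithful pure state on each $N_i$. By Lemma 10, they have a common pure extension to $L$, and then to $N$. By the claim, this extension is $\Gamma$-faithful. $\square$

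### Proof of Theorem 3

Irreducible representations of abelian groups are characters, so (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii). Proposition 12 gives (iii) $\Rightarrow$ (i). Proposition 1 and Lemma 9 give (iii) $\Leftrightarrow$ (iv).

For (ii) $\Rightarrow$ (iii), let $\chi$ be a $\Gamma$-faithful character of a maximal abelian normal subgroup $A$. Every non-trivial abelian normal subgroup $K$ meets $A$ non-trivially, since otherwise $A\oplus K$ would be a larger one. Thus, for an abelian normal subgroup $B$, any character of $B$ which agrees with $\chi$ on $A\cap B$ is $\Gamma$-faithful. $\square$

For the necessity of (G), we use a form of Clifford's theorem which requires no countability.

**13. Lemma.** *Let $\pi$ be a factor representation of $\Gamma$. Let $V$ be an abelian normal subgroup whose centraliser has finite index. Then $\pi|_V$ is a direct sum of multiples of the finitely many conjugates of one character $\chi$.*

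*In particular, if $\pi$ is injective on $V$, then $\chi$ is $\Gamma$-faithful and $|V|\le\mathfrak c$.*

*Proof.* The finite group $F=\Gamma/C_\Gamma(V)$ acts on the abelian von Neumann algebra $\pi(V)''$. A fixed element is central in $\pi(\Gamma)''$, hence scalar. Averaging over $F$ therefore defines a state on $\pi(V)''$. This state takes a value at least $1/|F|$ on each non-zero projection. It follows that $\pi(V)''$ is finite dimensional. Since the fixed elements are scalar, $F$ permutes the minimal projections transitively. $\square$

### Proof of Theorem 2

The implications (vi) $\Rightarrow$ (i) $\Rightarrow$ (v) and (vi) $\Rightarrow$ (iii) are clear. Since $MA(\Gamma)$ is central in $MS(\Gamma)$, Schur's lemma gives (iii) $\Rightarrow$ (ii). Proposition 1 and Lemma 9 give (ii) $\Rightarrow$ (iv).

Assume (v). For each finite abelian normal subgroup $V$, some irreducible representation is injective on $V$. By Lemma 13, the group $V$ has a $\Gamma$-faithful character. Proposition 1 and Lemma 9 again give (iv).

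Finally, assume (iv). Let $A$ be a maximal abelian normal subgroup with $|A|\le\mathfrak c$. It satisfies Condition (a) of Proposition 1 by Lemma 9, and Condition (b) because of its cardinality. So it has a $\Gamma$-faithful character, and Theorem 3 gives (vi). $\square$

## 4. Factor representations

For a normal subgroup $N$ of $\Gamma$, let $\mathcal T(N)$ be the compact convex set of states on $N$ which are invariant under conjugation by $\Gamma$. The GNS representation of an extreme point of $\mathcal T(\Gamma)$ generates a finite factor [Dix–69, §§6.8 and 17.3]. Set $\Delta=FC(\Gamma)$.

### Proof of Theorem 5

The implication (ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iv). Applied to finite abelian normal subgroups, Lemma 13 gives (G), as in the proof of Theorem 2. Applied to the centre of a normal subgroup of finite index, it gives the bound $\mathfrak c$.

(iv) $\Rightarrow$ (iii). Let $A\subset\Delta$ be abelian and normal in $\Gamma$. By Lemma 9, only Condition (b) of Proposition 1 has to be checked. Suppose that $A$ contains a direct sum of copies of an infinite module $M$, indexed by a set $J$. A non-zero $x\in M$ is fixed by some normal subgroup $\Lambda$ of finite index. The copies of $x$ generate a group $X$ which commutes with $\Lambda$. The subgroup $X\cap\Lambda$ has finite index in $X$ and lies in $Z(\Lambda)$. Hence $|J|\le|X|\le\mathfrak c\le2^{|M|}$.

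(iii) $\Rightarrow$ (ii). We proceed in three steps.

*Step 1: $\mathcal T(\Delta)$ has an extreme point $\psi$ such that $\psi(d)\ne1$ for all $d\ne e$.*

By Proposition 12, there is a $\Gamma$-faithful pure state $\varphi$ on $\Delta$. For $d\in\Delta$, let $c_d\in\mathbf C[\Delta]$ be the average of the elements of the $\Gamma$-conjugacy class of $d$. Set $\psi(d)=\varphi(c_d)$. On any finite subset of $\Delta$, the function $\psi$ agrees with an average of finitely many conjugates of $\varphi$. Hence $\psi\in\mathcal T(\Delta)$. If $\psi(d)=1$, then $\varphi$ equals $1$ on the class of $d$, hence on the normal closure of $d$, and so $d=e$.

The element $c_d$ is central in $\mathbf C[\Delta]$, so $\pi_\varphi(c_d)$ is the scalar $\psi(d)$. Consequently the $\Gamma$-invariant element
$$b=(c_d-\psi(d))^*(c_d-\psi(d))$$
satisfies $\psi(b)=\varphi(b)=0$. Suppose that $\psi=\frac12(\psi_1+\psi_2)$ in $\mathcal T(\Delta)$. Then $\psi_1(b)=0$, and the Cauchy–Schwarz inequality gives $\psi_1(d)=\psi_1(c_d)=\psi(d)$. Thus $\psi$ is extreme.

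Choose now a normal subgroup $R$ of $\Gamma$ which is maximal subject to $R\cap\Delta=\{e\}$, and set $L=\Delta\oplus R$. By maximality, every non-trivial normal subgroup of $\Gamma$ meets $L$ non-trivially.

*Step 2: the extension $\tau_0$ of $\psi$ by zero is extreme in $\mathcal T(L)$.*

Let $\tau_0=\frac12(\tau_1+\tau_2)$ in $\mathcal T(L)$. By Step 1, $\tau_1=\psi$ on $\Delta$. Let $g\in L\smallsetminus\Delta$. Its component in $R$ has an infinite conjugacy class. So, for every $n$, the element $g$ has conjugates $g_1,\dots,g_n$ lying in distinct cosets of $\Delta$. With $b=\frac1n\sum_j g_j$, we have
$$|\tau_1(g)|^2=|\tau_1(b)|^2\le\tau_1(b^*b)\le2\tau_0(b^*b)=2/n .$$
Hence $\tau_1(g)=0$, and $\tau_1=\tau_0$.

*Step 3: conclusion.*

The elements of $\mathcal T(\Gamma)$ which extend $\tau_0$ form a closed face, and this face contains the extension by zero. Let $\tau$ be one of its extreme points. Then $\pi_\tau$ generates a finite factor. The normal subgroup $\{\tau=1\}$ meets $L$ trivially, so it is trivial, and $\pi_\tau$ is faithful. $\square$

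### Proof of Corollary 6

Necessity follows from Theorem 5. Assume conversely that $\Gamma$ has the properties of that theorem.

(a) Let $A$ be an abelian normal subgroup. Extend to $A$ a $\Gamma$-faithful character of $A\cap\Delta$. By the hypothesis in (a), the extension is $\Gamma$-faithful. Now apply Theorem 3.

(b) Let $\tau$ be as in Step 3. Its restriction to $A$ is the Fourier transform of a $Q$-invariant Radon probability measure $\mu$ on $\widehat A$, and $\pi_\tau(A)''$ is equivariantly isomorphic to $L^\infty(\widehat A,\mu)$. A $Q$-invariant element of this algebra is central in $\pi_\tau(\Gamma)''$, hence scalar.

Let $\Gamma$ act on $L^2(\widehat A,\mu)$, with $A$ acting by multiplication and $Q$ through its action on $\widehat A$. The commutant consists of the invariant elements of $L^\infty(\widehat A,\mu)$, so the representation is irreducible. Its kernel meets $A$ trivially, because $\tau(a)\ne1$ for $a\ne e$. The kernel therefore centralises $A$. Since $A$ is its own centraliser, the kernel is trivial. $\square$

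## 5. Two groups of cardinality $\mathfrak c^+$

Let $\lambda$ be the cofinality of $\mathfrak c$. It is a regular uncountable cardinal. Let $Q$ be a vector space over $\mathbf F_2$ with basis $(e_\alpha)_{\alpha<\lambda}$.

The next lemma produces a form of the kind which underlies the extraspecial groups without large abelian subgroups of [ShSt–87]. The proof combines Sierpiński's colouring with the diagonalisation used to construct entangled sets of reals [Todor–85].

**14. Lemma.** *There is a bilinear form $\theta:Q\times Q\to\mathbf F_2$ with the following property. Set $\langle q,q'\rangle=\theta(q,q')+\theta(q',q)$. Then any set of $\lambda$ non-zero vectors with pairwise disjoint supports has an infinite subset in which $\langle q,q'\rangle=1$ for all $q\ne q'$.*

*Proof.* There are $\mathfrak c$ closed subsets of the spaces $\mathbf R^m$, $m\ge1$. Write their collection as an increasing union of families $\mathcal F_\alpha$, for $\alpha<\lambda$, each of cardinality less than $\mathfrak c$. For $F\subset\mathbf R^m$ and $z\in\mathbf R^{m-1}$, set $F_z=\{y\mid(z,y)\in F\}$.

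Choose recursively distinct real numbers $x_\alpha$, for $\alpha<\lambda$, so that:

> $(*)$ $x_\alpha\notin F_z$ whenever $F\in\mathcal F_\alpha$, the coordinates of $z$ lie in $\{x_\beta\mid\beta<\alpha\}$, and $F_z$ is finite.

At each step, fewer than $\mathfrak c$ numbers are excluded. Set $\theta(e_\alpha,e_\beta)=1$ if $\alpha<\beta$ and $x_\alpha<x_\beta$, and $\theta(e_\alpha,e_\beta)=0$ otherwise.

The Erdős–Dushnik–Miller theorem states that a graph on $\lambda$ vertices has either an infinite complete subgraph or an independent set of cardinality $\lambda$ [Jech–03, Theorem 9.7]. It is thus enough to rule out a family $(q_\nu)_{\nu<\lambda}$ of non-zero, pairwise orthogonal vectors with pairwise disjoint supports.

Since $\lambda$ is regular and uncountable, we can pass to a subfamily of the same cardinality with the following properties:

- the support of $q_\nu$ is $\{\alpha(\nu,1)<\dots<\alpha(\nu,m)\}$, with $m$ independent of $\nu$;
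- $\alpha(\mu,m)<\alpha(\nu,1)$ whenever $\mu<\nu$;
- the points $p_\nu=(x_{\alpha(\nu,1)},\dots,x_{\alpha(\nu,m)})$ lie in a fixed product of $m$ pairwise disjoint closed intervals.

For $\mu<\nu$, the value $\langle q_\mu,q_\nu\rangle$ is the parity of the number of pairs $(i,j)$ with $p_{\mu,i}<p_{\nu,j}$. The contribution of the pairs with $i\ne j$ depends only on the intervals.

Let $F$ be the closed set of points each neighbourhood of which contains $p_\nu$ for $\lambda$ indices $\nu$. As $\mathbf R^m$ has a countable base, $p_\nu\notin F$ for fewer than $\lambda$ indices. Take $\nu$ such that $p_\nu\in F$ and $F\in\mathcal F_{\alpha(\nu,m)}$. Let $z$ consist of the first $m-1$ coordinates of $p_\nu$. By $(*)$, the set $F_z$ is infinite. Choose $y_1<y_2<y_3$ in it.

Since $(z,y_2)\in F$, there is a $\mu$ such that $y_1<p_{\mu,m}<y_3$ and $p_{\mu,i}\ne z_i$ for all $i<m$. Next choose $\rho,\rho'>\mu$, with $p_\rho$ close to $(z,y_1)$ and $p_{\rho'}$ close to $(z,y_3)$. We can arrange that $p_{\rho,i}$ and $p_{\rho',i}$ lie on the same side of $p_{\mu,i}$ for each $i<m$, and that $p_{\rho,m}<p_{\mu,m}<p_{\rho',m}$. Then $\langle q_\mu,q_\rho\rangle\ne\langle q_\mu,q_{\rho'}\rangle$. This contradicts orthogonality. $\square$

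### Proof of Theorem 7

Partition the basis of $Q$ into countably infinite blocks. This gives $Q=\bigoplus_{j\in J}Q_j$, where $|J|=\lambda$ and each $Q_j$ is countably infinite. Let $B_j$ be the direct sum of $\mathfrak c^+$ copies of the regular module $\mathbf Z[Q_j]$. Set
$$B=\bigoplus_{j\in J}B_j,\qquad G=B\rtimes Q=\bigoplus_{j\in J}(B_j\rtimes Q_j).$$
Let $\Gamma_0=G\times\mathbf F_2$. Let $\Gamma_1$ be the same set with the product
$$(g,s)(g',s')=\big(gg',\ s+s'+\theta(\bar g,\bar g')\big).$$
Here and below, a bar denotes the image in $Q$. Let $z$ be the central element $(e,1)$.

Both groups have cardinality $\mathfrak c^+$, and both are extensions of $Q$ by the module $A=B\times\mathbf F_2$.

Let $K$ be an abelian normal subgroup of either group, and let $q$ be the image in $Q$ of an element of $K$. Then $K$ contains $b-qb$ for every $b\in B$, so $q$ fixes $b-qb$. Since $q$ acts as an involution, it also sends $b-qb$ to its opposite. As $B$ is torsion-free and $Q$ acts faithfully, $q=0$. Thus $K\subset A$, which proves (i).

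*The group $\Gamma_0$ is irreducibly represented.* The permutation representation of $G$ on $\ell^2(G/Q)=\ell^2(B)$ is faithful. All $Q$-orbits in $B\smallsetminus\{0\}$ are infinite, so the $Q$-fixed vectors are the multiples of the cyclic vector $\delta_0$. The representation is therefore irreducible. Letting $z$ act by $-1$, we obtain a faithful irreducible representation of $\Gamma_0$.

*The group $\Gamma_1$ is not irreducibly represented.* Suppose that $\pi$ is a faithful irreducible representation of $\Gamma_1$, so that $\pi(z)=-1$. Fix a unit vector $\xi$, and set $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$. Let $\Gamma^j$ be the kernel of the projection $\Gamma_1\to Q_j$.

*Claim: $\varphi$ vanishes outside $\Gamma^j$ for some $j\in J$.*

Otherwise, choose for each $j$ an element $g_j\notin\Gamma^j$ with $\varphi(g_j)\ne0$. Let $S_j\subset J$ be the finite support of the image of $g_j$ in $G$; it contains $j$. We use the regularity of $\lambda$ and the $\Delta$-system lemma [Kunen–80, II.1.6]. They provide a set $J'\subset J$ of cardinality $\lambda$, a finite set $R\subset J$ disjoint from $J'$, and $\varepsilon>0$, such that for all distinct $i,j\in J'$:

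- $|\varphi(g_j)|\ge\varepsilon$;
- $S_i\cap S_j=R$;
- the component of $\bar g_j$ in the countable group $\bigoplus_{r\in R}Q_r$ is a fixed element $q$.

Let $g=(q,0)\in\Gamma_1$, and set $h_j=g_jg^{-1}$. The images of the $h_j$ in $G$ commute with each other. Indeed, their components indexed by $R$ lie in the abelian group $B$, and their other components have disjoint supports. Hence
$$h_ih_j=z^{\langle\bar h_i,\bar h_j\rangle}h_jh_i .$$
The vectors $\bar h_j$, for $j\in J'$, are non-zero and have pairwise disjoint supports. By Lemma 14, there are indices $j_1,j_2,\dots$ such that the unitary operators $u_n=\pi(h_{j_n})$ anticommute in pairs.

Choose $c_n\in\mathbf T$ with $c_n\varphi(g_{j_n})\ge\varepsilon$, and set $v=\sum_{n=1}^Nc_nu_n$. For $m\ne n$, the operator $u_m^*$ also anticommutes with $u_n$. Hence $v^*v+vv^*=2N$, and
$$N\varepsilon\le\langle v\,\pi(g)\xi,\xi\rangle\le\|v\|\le\sqrt{2N}.$$
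This is false for large $N$, and the claim is proved.

Take $j$ as in the claim, and let $\mathcal H_0$ be the closed span of $\pi(\Gamma^j)\xi$. The spaces $\pi(\gamma)\mathcal H_0$, for $\gamma\in\Gamma_1/\Gamma^j$, are pairwise orthogonal and span the space of $\pi$. So $\pi$ is induced from the representation of $\Gamma^j$ on $\mathcal H_0$, and the latter must be irreducible.

The group $B_j$ is central in $\Gamma^j$. It therefore acts by a character on each of the countably many spaces $\pi(\gamma)\mathcal H_0$. Hence $|\pi(B_j)|\le\mathfrak c<|B_j|$, and $\pi$ is not faithful. $\square$

## 6. Remarks

### 6.a. Groups of automorphisms

Let $|\Gamma|\le\mathfrak c$, and let $G$ be any group of automorphisms of $\Gamma$ containing the inner ones. Then $\Gamma$ has an irreducible representation whose kernel contains no non-trivial $G$-invariant subgroup if and only if no $G$-invariant abelian subgroup is isomorphic to $W^{m(W)+1}$, with $W$ a finite simple $G$-module.

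Sufficiency follows from Propositions 1 and 12, applied to the normal subgroup $\Gamma$ of $\Gamma\rtimes G$. Necessity follows from Lemma 13 and Proposition 1. For countable groups, this is contained in Theorem 19 of [BeHa–08].

### 6.b. Above the continuum

The conditions of Theorems 3 and 5 do not distinguish $\Gamma_0$ from $\Gamma_1$. Both groups fail the former and satisfy the latter. So neither set of conditions characterises irreducible representability in cardinality $\mathfrak c^+$.

In a related direction, Baibulov has constructed a non-separable C\*-algebra with a faithful factor representation and no faithful irreducible one [Baibu–26]. His proof also ends by showing that certain states have small support.

We do not give a criterion for irreducible representability which is valid for all groups of cardinality larger than $\mathfrak c$. By Theorem 7, any such criterion has to take into account the class of the extension, and not only the module and the quotient.
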